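\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Repeated and Nearly Perfect Reversals of Thermal Rectification in Quantum Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the quantum master equation of mirror-symmetric Heisenberg
chains coupled unequally to two phonon baths. For every
antiferromagnetic XXZ chain of $N$ spins, we prove that a homogeneous
magnetic field reverses the low-temperature thermal rectification at
least $2(N-1)$ times, and we locate these reversals exactly. In suitable
ferromagnetic chains the field switches the rectification between values
arbitrarily close to $+100\%$ and $-100\%$, any prescribed number of
times, however small the asymmetry of the contacts. We also prove
reversal in the weakly anisotropic ferromagnet, where it was observed
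numerically, for all sufficiently long chains.
\end{abstract}

\maketitle

The control of heat flow in small systems has developed rapidly since
thermal rectifiers were proposed in nonlinear lattices
\cite{rectifiers,reviews}. The simplest quantum rectifier is a two-level
system with unequal contacts \cite{segal}. At weak coupling to baths of
the same kind, its ratio of forward to backward flux is bounded by the
ratio of the two couplings \cite{bhandari}. Rectification has been
derived exactly in XX chains \cite{silva}, and it can be large or perfect
in spin systems with an asymmetric Hamiltonian \cite{large}. Its
direction can also change. Following a classical example \cite{hu}, Zhang
\emph{et al.}\ \cite{zhang} found numerically, for up to twelve spins,
that a homogeneous field reverses the rectification of a Heisenberg
chain, and they suggested that reversal is universal in one dimension.
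Sign changes have also been reported in anharmonic oscillators
\cite{oscillators} and recently in three-qubit XXZ chains \cite{three}.
To our knowledge, there is no proof of field-induced reversal in
Heisenberg chains of arbitrary length.

In this paper, we ask how often and how strongly a homogeneous field can
reverse the rectification when the contacts are the only source of
asymmetry. We show that the number of reversals grows at least linearly
with size in a whole class of chains, and that a reversal can connect two
almost perfect diodes. We then return to the model of
Ref.~\cite{zhang}. All results are analytical.

We consider $N\ge2$ spins with the Hamiltonian
\begin{equation}
H=-\sum_{i=1}^{N-1}\sum_{a=x,y,z}J_i^a\sigma_i^a\sigma_{i+1}^a
-\sum_{i=1}^N(h+b_i)\sigma_i^z ,
\label{H}
\end{equation}
where $h$ is the homogeneous field to be varied and the $b_i$ are fixed
local fields, which may vanish. The chain is mirror symmetric,
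$J_i^a=J_{N-i}^a$ and $b_i=b_{N+1-i}$. By an XXZ chain we mean
$J_i^x=J_i^y=J_i^\perp>0$. The sign of $J_i^\perp$ is a convention, since
rotations of single spins by $\pi$ about $z$ change it. Two Ohmic baths
couple to $\sigma_1^x$ and $\sigma_N^x$ with strengths $\lambda_L$ and
$\lambda_R$, and we take $r=\lambda_L/\lambda_R>1$. Their temperatures
are $T_\pm=T_0(1\pm\Delta)$ with $0<\Delta<1$. Limits in $T_0$ are taken
at fixed $\Delta$, and $\hbar=k_B=1$.

As in Ref.~\cite{zhang}, we use the Born-Markov master equation for the
probabilities $P_l$ of the eigenstates $|l\rangle$, whose energies are
$\varepsilon_l$. Up to a common constant, bath $K=L,R$ induces the
transition $l\to m$ at the rate
\begin{equation}
\lambda_KA_{lm}\,w(\varepsilon_m-\varepsilon_l,T_K),\qquad
w(\omega,T)=\frac{\omega}{e^{\omega/T}-1}.
\label{rates}
\end{equation}
We choose eigenstates of definite mirror parity, so that
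$A_{lm}=|\langle l|\sigma_1^x|m\rangle|^2
=|\langle l|\sigma_N^x|m\rangle|^2$. For XXZ chains we also take them
independent of $h$ and with a definite number $n$ of down spins. If
levels are degenerate, our results hold for every such choice. The
forward flux $J_+$ is the steady flux from hot to cold when the left bath
is hot, and the backward flux $J_-$ is that when the right bath is hot.
Both are positive by the second law. The rectification is
$R=(J_+-J_-)/\max\{J_+,J_-\}$.

Let $p$ be the fraction of $\lambda_L+\lambda_R$ that belongs to the hot
bath. Its forward and backward values are $p_+=r/(1+r)$ and
$p_-=1/(1+r)$. The total rate $W_{l\to m}$ is proportional to
$A_{lm}[p\,w(\omega,T_+)+(1-p)w(\omega,T_-)]$, with
$\omega=\varepsilon_m-\varepsilon_l$. In the steady state the hot and
cold baths supply the powers $J$ and $-J$. Adding these with weights
$1-p$ and $-p$, as is usual for proportional couplings \cite{meir}, gives
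\begin{equation}
J_\pm=\kappa\sum_lP_l^\pm g_l,\qquad
g_l=\sum_mA_{lm}\,\phi(\varepsilon_m-\varepsilon_l).
\label{flux}
\end{equation}
Here $\kappa=\lambda_L\lambda_R/(\lambda_L+\lambda_R)$ and
$\phi(\omega)=\omega[w(\omega,T_+)-w(\omega,T_-)]$. The direction of the
bias enters only through the probabilities. Since $\phi$ is odd, we can
also write
\begin{equation}
J_\pm=\kappa\sum_{\varepsilon_l<\varepsilon_m}A_{lm}\,
\phi(\varepsilon_m-\varepsilon_l)\,(P_l^\pm-P_m^\pm).
\label{edges}
\end{equation}

We regard the eigenstates as the vertices of a graph, with an edge
wherever $A_{lm}\ne0$. For an XXZ chain this graph is connected, so the
steady state is unique. Indeed, a component spans a subspace invariant
under $H$, $\sum_i\sigma_i^z$ and $\sigma_1^x$, and these operators
generate all matrices. The last two give every operator on spin 1. Given
all operators on spins $1,\dots,i$, remove from $H$ the terms supported
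there and call the rest $H'$. Then
$\sigma_i^z[\sigma_i^x,[\sigma_i^z,H']]$ is a nonzero multiple of
$\sigma_{i+1}^x$, and the induction continues.

In an XXZ chain every edge changes $n$ by one. By the Perron-Frobenius
theorem, the lowest state $\psi_n$ of sector $n$ is unique and has
positive coefficients in the $\sigma^z$ basis. Therefore $\psi_n$ and
$\psi_{n+1}$ are always joined by an edge.

At low temperature the probabilities follow from Kirchhoff's formula
\cite{schnakenberg}, by a standard method \cite{trees}. The formula
states that $P_l$ is proportional to a sum over spanning trees, each
weighted by the product of its rates directed toward $l$. Let the ground
state $0$ be unique, and put $\varepsilon_0=0$, $\beta=1/T_+$ and
$x_l=e^{-\beta\varepsilon_l}$. As $T_0\to0$,
\begin{align}
W_{l\to m}/W_{m\to l}&=p^{\sgn\omega}e^{-\beta\omega}[1+o(1)],
\label{ratio}\\
\phi(\omega)&=\omega|\omega|\,e^{-\beta|\omega|}[1+o(1)].
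\label{phi}
\end{align}
Moving the root of a tree from $0$ to $l$ multiplies its weight by the
ratios (\ref{ratio}) along the path between them. Hence $P_l=O(x_l)$ and
$P_0\to1$. An edge with upper end $m$ thus contributes $O(x_m)$ to
Eq.~(\ref{edges}).

For the prefactors, keep only the states with energy at most some
threshold, and let $\mathcal C$ be the component of $0$ in this subgraph.
Suppose that $\mathcal C$ carries integer heights $k_l$, with $k_0=0$ and
$k_m-k_l=\sgn(\varepsilon_m-\varepsilon_l)$ on each of its edges. Then
\begin{equation}
P_l^\pm=p_\pm^{\,k_l}\,x_l\,[1+o(1)],\qquad l\in\mathcal C .
\label{height}
\end{equation}
To prove this, note that
$\ln W_{l\to m}=-\beta[\max(\varepsilon_l,\varepsilon_m)-\varepsilon_l]
+o(\beta)$. For any root, the dominant trees are therefore those that
minimize the sum of $\max(\varepsilon_l,\varepsilon_m)$ over their edges.
In such a tree the path between two neighbors in $\mathcal C$ stays below
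the threshold, since otherwise exchanging one of its edges for the direct
edge would lower the sum. The path from $0$ to $l$ then lies in
$\mathcal C$, and the product of the ratios (\ref{ratio}) along it gives
Eq.~(\ref{height}).

We first consider antiferromagnetic XXZ chains, that is, all $J_i^z<0$.
The couplings need not be uniform, and the chain need not be integrable.
Let $E_n$ be the energy of $\psi_n$ at $h=0$. For $1\le n\le N-1$, let
$G_n$ be the gap from $\psi_n$ to the next state $\psi_n'$ of the same
sector. We shall see that the fields $B_n=(E_{n-1}-E_n)/2$ decrease with
$n$, so that $\psi_n$ is the ground state on the magnetization plateau
$B_{n+1}<h<B_n$. On this plateau the least energy needed to change $n$ is
\begin{equation}
u=2\min\{B_n-h,\;h-B_{n+1}\}.
\end{equation}
Our first result is the following.

(I) \emph{Fix $r$, $\Delta$ and a field $h$ on plateau $n$,
$1\le n\le N-1$, other than the finitely many fields at which two sectors
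share an eigenvalue. For all sufficiently low $T_0$,}
\begin{equation}
\begin{aligned}
R&<0\quad\text{if}\quad 0<u<G_n/2,\\
R&>0\quad\text{if}\quad G_n/2<u<G_n .
\end{aligned}
\label{sign}
\end{equation}
\emph{Both cases occur in each half of every such plateau. Consequently,
at all sufficiently low $T_0$, $R$ changes sign at least $2(N-1)$ times as
$h$ runs over the real line, and there are reversals converging to each
of the fields}
\begin{equation}
B_n-G_n/4,\qquad B_{n+1}+G_n/4 .
\label{fields}
\end{equation}

The mechanism is already visible for two spins with
$H=\vec\sigma_1\cdot\vec\sigma_2-h(\sigma_1^z+\sigma_2^z)$ and $0<h<2$.
The singlet is the ground state, and the next two levels lie at $u=4-2h$
and $G_1=4$. Forward bias puts more weight on the first excited level,
because the hot bath then has the stronger contact. This saturates the
lowest transition and reduces the flux by a term of order
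$e^{-2\beta u}$. It also opens the transition to the second excited
level, which adds a term of order $e^{-\beta G_1}$. The two effects
exchange dominance at $h=1$. For the same uniform antiferromagnet with $N$
spins, the one-magnon energies are $E_0-4[1-\cos(\pi j/N)]$,
$0\le j<N$. The largest of the fields (\ref{fields}) is then
$2+\cos(\pi/N)+\cos(2\pi/N)$.

For this competition to occur on every plateau, the second transition
must be allowed and must lie low enough. We need that $\psi_n'$ is
nondegenerate in its sector and that
\begin{gather}
G_n<E_{n+1}+E_{n-1}-2E_n=2(B_n-B_{n+1}),
\label{gap}\\
\langle\psi_{n\pm1}|\sigma_1^x|\psi_n'\rangle\ne0 .
\label{element}
\end{gather}
These facts serve only as tools. Equation~(\ref{gap}) compares a neutral
gap with a charge gap; see Ref.~\cite{lemm} for such a comparison in
quantum Hall systems. We derive them by applying the ordering argument of
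Lieb and Mattis \cite{liebmattis} to two copies of the chain, in the sum
and difference variables familiar from correlation inequalities
\cite{ginibre}.

The Jordan-Wigner transformation turns down spins into fermions $c_j$,
with hopping $-2J_j^\perp$, on-site potentials, and nearest-neighbor
repulsion $V_j=-4J_j^z>0$. Also $\sigma_1^x=c_1+c_1^\dagger$. Take a
second copy $\bar c_j$ that anticommutes with the first, and set
$H_2=H(c)+H(\bar c)$ at $h=0$. In terms of
$f_j=(c_j+\bar c_j)/\sqrt2$ and $d_j={\rm i}(c_j-\bar c_j)/\sqrt2$, the
quadratic part of $H_2$ keeps its form. The interaction is
$\frac12\sum_jV_j(\nu_j\nu_{j+1}+\mu_j\mu_{j+1})$, where
$\nu_j=f_j^\dagger f_j+d_j^\dagger d_j$ and
\begin{equation}
\mu_j=c_j^\dagger c_j-\bar c_j^\dagger\bar c_j
={\rm i}(d_j^\dagger f_j-f_j^\dagger d_j).
\end{equation}
Reordering the operators gives
\begin{align}
\mu_j\mu_{j+1}={}&-(f_j^\dagger f_{j+1}^\dagger)(d_{j+1}d_j)\nonumber\\
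&-(f_j^\dagger f_{j+1})(d_{j+1}^\dagger d_j)+{\rm h.c.}
\label{mumu}
\end{align}
Use the occupation basis in which all $f^\dagger$ stand to the left of
all $d^\dagger$, each in increasing site order. Every bracket in
Eq.~(\ref{mumu}) has nonnegative matrix elements in this basis, and so do
$f_1$ and $f_1^\dagger$. All off-diagonal elements of $H_2$ are thus
nonpositive.

The total particle number $Q$ and the parity $\Pi$ of the number of $d$
particles are conserved. The operator $\Pi$ exchanges the two copies. We
fix $\Pi=(-1)^{n+1}$ and $Q=2n$ or $2n\pm1$. Hopping connects all
configurations with given numbers of $f$ and $d$ particles, and the first
term of Eq.~(\ref{mumu}) and its conjugate convert pairs. So $H_2$ is
irreducible in each of these three sectors, and it has there a unique
ground state $\Psi_Q$ with positive coefficients.

Let $\mu=\sum_j\mu_j$. Since $\mu^2$ commutes with $H_2$, $Q$ and $\Pi$,
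the state $\Psi_Q$ is an eigenvector of $\mu^2$. Its eigenvalue is that
of any nonnegative eigenvector in the sector, because the two overlap.
For odd $Q$, a basis vector with just one singly occupied site has
$\mu^2=1$. For $Q=2n$, occupy the sites $1,\dots,n-1$ doubly and apply
\begin{equation}
f_n^\dagger f_{n+1}^\dagger+d_n^\dagger d_{n+1}^\dagger
=c_n^\dagger\bar c_{n+1}^\dagger+\bar c_n^\dagger c_{n+1}^\dagger .
\end{equation}
The result is a nonnegative vector with the required parity and $\mu=0$.

Thus $\Psi_{2n}$ has $n$ particles in each copy. On such states
$\Pi|\psi,\varphi\rangle=(-1)^n|\varphi,\psi\rangle$, so $\Psi_{2n}$ is
the lowest antisymmetric combination. Its uniqueness shows that $\psi_n'$
is nondegenerate, and we have
\begin{equation}
\begin{aligned}
\Psi_{2n}&\propto|\psi_n',\psi_n\rangle-|\psi_n,\psi_n'\rangle,\\
\Psi_{2n\pm1}&\propto[1-(-1)^n\Pi]\,|\psi_{n\pm1},\psi_n\rangle .
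\end{aligned}
\label{Psi}
\end{equation}
The nonzero eigenvector $[1-(-1)^n\Pi]|\psi_{n+1},\psi_{n-1}\rangle$ lies
in the sector of $\Psi_{2n}$ and is orthogonal to it. Its energy
$E_{n+1}+E_{n-1}$ therefore exceeds $2E_n+G_n$, which is
Eq.~(\ref{gap}). By positivity,
$\langle\Psi_{2n+1}|f_1^\dagger|\Psi_{2n}\rangle$ and
$\langle\Psi_{2n-1}|f_1|\Psi_{2n}\rangle$ are nonzero. Since $\Pi$
commutes with $f_1$ and $\langle\psi_n|\psi_n'\rangle=0$,
Eq.~(\ref{Psi}) makes them multiples of
$\langle\psi_{n+1}|c_1^\dagger|\psi_n'\rangle$ and
$\langle\psi_{n-1}|c_1|\psi_n'\rangle$. This proves Eq.~(\ref{element}).

We can now prove (I). Let $u<G_n$. Denote by $0$ the state $\psi_n$, by
$1$ the lower of $\psi_{n\pm1}$, and by $2$ the state $\psi_n'$, so that
$\varepsilon_1=u$ and $\varepsilon_2=G_n$. Call a state even or odd
according to the difference between its sector and $n$. Every edge joins
an even and an odd state. By Eq.~(\ref{gap}) the sector energies are
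strictly convex. Hence $1$ is the unique lowest excited state, and all
even states outside sector $n$ lie above $2u$. Normalization and
Eq.~(\ref{flux}) give
\begin{equation}
J_+-J_-=\kappa\sum_{l\ne0}(P_l^+-P_l^-)(g_l-g_0).
\label{diff}
\end{equation}

Edges that touch the ground state contribute
$-A_{l0}\phi(\varepsilon_l)-g_0=O(x_1)$ to $g_l-g_0$. In this part of the
sum only $l=1$ matters. Equation~(\ref{height}) with threshold $u$ gives
$P_1^\pm\simeq p_\pm x_1$, so this part of $J_+-J_-$ equals
\begin{equation}
-2\kappa(p_+-p_-)A_{01}u^2e^{-2\beta u}[1+o(1)].
\label{neg}
\end{equation}
Every other edge contains an excited even state and contributes $O(x_m)$,
where $m$ is its upper end. If $2u<G_n$, all these edges have
$\varepsilon_m>2u$. Then Eq.~(\ref{neg}) dominates and $R<0$.

If $G_n<2u$, the state $2$ is the unique lowest excited even state. The
edges with upper end $2$ then dominate all other terms, including
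Eq.~(\ref{neg}). With threshold $G_n$, the only even states retained are
$0$ and $2$. We can assign height $2$ to the latter and height $1$ to
every odd state of $\mathcal C$. By Eq.~(\ref{element}), $\mathcal C$
contains the state $2$ and hence all its lower neighbors. Therefore
\begin{equation}
J_+-J_-\simeq\kappa(p_+-p_-)\,e^{-\beta G_n}\!
\sum_{\varepsilon_l<G_n}\!A_{l2}(G_n-\varepsilon_l)^2 ,
\label{pos}
\end{equation}
with relative error $o(1)$. The sum is positive because $A_{12}>0$. This
proves Eq.~(\ref{sign}). Finally, $u$ rises from zero at either end of the
plateau to $B_n-B_{n+1}$ at its center, and this value exceeds $G_n/2$ by
Eq.~(\ref{gap}). Each plateau thus contains two distinct fields with
$u=G_n/2$. They are the fields (\ref{fields}), and Eq.~(\ref{sign})
applied on either side of them completes the proof.

The temperature reverses the rectification as well. For $T_0\to\infty$ we
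have $w=T-\omega/2+O(1/T)$. Up to factors $1+O(T_0^{-2})$, the rates are
then those of a single bath at $T_p=pT_++(1-p)T_-$. By Kirchhoff's
formula, $P_l$ is the Gibbs distribution at $T_p$ to the same accuracy,
so $P_l-P_m=2^{-N}(\varepsilon_m-\varepsilon_l)/T_p+O(T_0^{-2})$.
Equation~(\ref{edges}) gives $J_+/J_-\to T_{p_-}/T_{p_+}<1$. Heating
therefore changes the sign of $R$ in every positive window of (I).

Result (I) establishes the universality suggested in Ref.~\cite{zhang}
for this class of chains, however weak the interaction. Some interaction
is necessary. For $J_i^z=0$ the free-fermion modes $\omega_j$ act, in
their occupation basis, as independent two-level systems \cite{silva}. In
Eq.~(\ref{edges}) each nonzero mode depends on $p$ only through the factor
$1/[1+2pN_++2(1-p)N_-]$, where $N_\pm=(e^{|\omega_j|/T_\pm}-1)^{-1}$.
This factor decreases with $p$. A mirror-symmetric XX chain thus has $R<0$
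at all fields and temperatures.

The rectification in (I) is small at low temperature, because both fluxes
are carried mainly by transitions out of the ground state. It becomes
large if they are carried by a metastable state. By Eq.~(\ref{height}),
reversing the bias changes the weight of such a state by a factor $r$ for
each net upward step that leads to it. This is a form of Landauer's
blowtorch effect \cite{landauer,trees}, and it gives our second result.

(II) \emph{Let $m_1,\dots,m_M$ be any integers. There is a ferromagnetic
XXZ chain with $b_i=0$ and $N=O(M+\sum_j|m_j|)$, and there are fields
$h_1>\dots>h_M>0$, such that for every $r$ and $\Delta$}
\begin{equation}
\lim_{T_0\to0}\frac{J_+}{J_-}=r^{\,m_j}\qquad\text{at }h=h_j .
\label{program}
\end{equation}
\emph{In particular, for $m_j=(-1)^jm$ the limiting rectification
alternates between $\pm(1-r^{-m})$.}

To prove this, start from $J_i^\perp=0$ and $J_i^z>0$. Call the two
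polarized states and the $2(N-1)$ states with one domain wall the ladder.
Measured from the all-up state, a ladder state in sector $n$ has energy
\begin{equation}
F_n=2J_n^z+2\sum_{i=1}^n(h+b_i),\qquad J_0^z=J_N^z=0 .
\end{equation}
We impose three conditions. First, the ladder lies strictly below all
other states, and $F_{n+1}\ne F_n$ for all $n$. Second, $F_n$ has a unique
minimum, at $n=n_g$. Third, $\max(F_n,F_{n+1})$ has a unique minimum, at
$n=n_c$, and $F_{n_c}<F_{n_c+1}$. We claim that for every sufficiently
small uniform $J^\perp>0$,
\begin{equation}
\lim_{T_0\to0}\frac{J_+}{J_-}=r^{\,k(n_c)-k(n_g)},
\label{ladder}
\end{equation}
where $k(n)=\sum_{i=1}^n\sgn(F_i-F_{i-1})$.

Indeed, the eigenvalues of each sector are continuous in $J^\perp$, so the
strict inequalities persist and $\psi_{n_g}$ is the ground state. Place
the threshold just above the ladder. Then $\mathcal C$ contains every
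$\psi_n$, and its states in sector $n$ have height $k(n)-k(n_g)$. Among
all edges, the lowest upper end is $\psi_{n_c+1}$. Its lower neighbors
belong to $\mathcal C$, lie in sector $n_c$, and include $\psi_{n_c}$. By
Eqs.~(\ref{edges}), (\ref{phi}) and (\ref{height}), $J_\pm$ is asymptotic
to $p_\pm^{\,k(n_c)-k(n_g)}$ times a positive factor common to both
directions. Since $p_+/p_-=r$, the claim follows.

Now put $\ell_1=m_1$ and $\ell_j=m_j-m_{j-1}-1$ for $j>1$, and lay down
$M$ blocks of bonds from the left. Block $j$ begins with a ramp of
$|\ell_j|+1$ bonds whose couplings $J^z$ lie in $[5/4,3/2]$. They increase
strictly if $\ell_j>0$ and decrease strictly if $\ell_j<0$. The block ends
with a well of two bonds, numbered $n_j$ and $n_j+1$, both with
$J^z=1+\delta(N-n_j)^2$. After the last block add a central bond with
$J^z=3/2$, and complete the chain by reflection. Then
$N=2+2\sum_j(|\ell_j|+3)$. Choose $h_j=2\delta(N-n_j)$ with $\delta>0$
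small.

At these fields the ladder lies below $3+O(\delta)$, all other states have
energy at least $4$, and $n_g=0$. The step inside a well is $2h_j>0$, and
every other step has the sign of $J_n^z-J_{n-1}^z\neq0$. Counting steps
gives $k(n_1)=\ell_1$ and $k(n_j)=k(n_{j-1})+1+\ell_j$, so $k(n_j)=m_j$.
The minimum of $\max(F_n,F_{n+1})$ is attained in a well, and each well in
the right half lies above its mirror image. At $h=h_j$ the upper level of
well $i$ is
\begin{equation}
F_{n_i+1}=F_{n_j+1}+2\delta(n_i-n_j)^2 .
\end{equation}
Hence $n_c=n_j$. Taking $J^\perp$ small enough for all $M$ fields, we
obtain (II) from Eq.~(\ref{ladder}).

A single strong reversal needs no modulation of the exchange. Take $J^z=1$
and $N\ge7$, with $b_1=b_N=-2b$, $b_2=b_{N-1}=b$ and all other $b_i=0$.
Let $0<N|h|<b\le1/16$. The fields shift each excitation energy by less
than $1$, so the ladder lies below all other states. We have
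$F_1=2-4b+2h$, $F_n=2-2b+2nh$ for $2\le n\le N-2$,
$F_{N-1}=2+2(N-1)h$, and $F_N=2Nh-4b<0$. The three conditions hold with
$n_g=N$ and $n_c=0$, and $k(N)=2+(N-4)\sgn h$. For small $J^\perp$,
\begin{equation}
\lim_{T_0\to0}\frac{J_+}{J_-}=
\begin{cases}r^{\,N-6},&h<0,\\ r^{-(N-2)},&h>0.\end{cases}
\label{uniform}
\end{equation}
The two-level bound $1/r\le J_+/J_-\le r$ \cite{bhandari} is exceeded
exponentially on both sides of the reversal. For $r=4$ and $N=12$, values
used in Ref.~\cite{zhang}, the ratio switches from $4^6$ to $4^{-10}$,
and $|R|>0.9997$ in both directions.

We finally turn to the chain of Ref.~\cite{zhang} itself, with
$J^x=1+\gamma$, $J^y=1-\gamma$, $J^z=1$ and $b_i=0$. Here $n$ is not
conserved, and we work at a temperature where many levels are occupied.

(III) \emph{There are constants $\tau>0$, $0<\eta_1<\eta_2$ and $N_0$
with the following property. Let $N\ge N_0$, let $\gamma>0$ be
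sufficiently small, and put $T_0=\gamma N\tau$. Then for all sufficiently
small $\Delta$, $R>0$ at $h=\gamma\eta_1$ and $R<0$ at $h=\gamma\eta_2$.}

We first check that the graph is connected. At $\gamma=0$ and generic
$h$, $\sum_i\sigma_i^z$ is a function of $H$, so $H$ and $\sigma_1^x$
generate all matrices. Some $4^N$ products of them therefore have a
determinant that is a nonzero polynomial in $(\gamma,h)$. It vanishes
identically on only finitely many lines $h=\gamma\eta$. We choose
$\eta_1$ and $\eta_2$ outside the resulting countable set of slopes, taken
over all $N$. The graph is then connected for small $\gamma>0$.

For small $\Delta$, the rates are those of a single bath at
$T_p=T_0[1+(2p-1)\Delta]$ up to $O(\Delta^2)$. Also
$\phi=2\Delta T_0\chi+O(\Delta^3)$, where
$\chi(\omega)=\omega(\omega/2T_0)^2/\sinh^2(\omega/2T_0)$. Expanding the
Gibbs distribution in Eq.~(\ref{flux}) gives
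\begin{equation}
J_+-J_-=4\kappa(p_+-p_-)\Delta^2\Cov(\varepsilon,q)+O(\Delta^3).
\label{cov}
\end{equation}
Here $q_l=\sum_mA_{lm}\chi(\varepsilon_m-\varepsilon_l)$, and the
covariance is taken in the Gibbs distribution at $T_0$.

Put $h=\gamma\eta$, measure energies from $-(N-1)$ in units of $\gamma$,
and let $\gamma\to0$ at fixed $N$. All levels outside the multiplet of
total spin $N/2$ tend to $+\infty$. They drop out of the covariance,
because both the Gibbs weights and $\chi$ decay exponentially. Let
$s_a=N^{-1}\sum_i\sigma_i^a$. Projection onto the multiplet sends
$\sigma_1^x$ to $s_x$ and $\sigma_i^a\sigma_{i+1}^a$ to
$(Ns_a^2-1)/(N-1)$. By degenerate perturbation theory, the covariance
tends to that of the Lipkin-Meshkov-Glick Hamiltonian \cite{lmg}
\begin{equation}
\tilde H=NU,\qquad U=-\eta s_z-s_x^2+s_y^2 ,
\end{equation}
at temperature $N\tau$, with coupling operator $s_x$.

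Next let $N\to\infty$. From $[s_x,s_y]=2{\rm i}s_z/N$ and its cyclic
versions,
\begin{equation}
\tfrac12[s_x,[\tilde H,s_x]]=\frac{2Y}{N},\qquad
Y=\eta s_z+2s_z^2-2s_y^2 .
\end{equation}
The diagonal elements of the left side are
$\sum_mA_{lm}(\varepsilon_m-\varepsilon_l)$. Moreover
$|\chi(\omega)-\omega|\le|\omega|^3/(12N^2\tau^2)$, and the Schwarz
inequality bounds $\sum_mA_{lm}|\varepsilon_m-\varepsilon_l|^3$ by
$\|[\tilde H,s_x]\|\,\|[\tilde H,[\tilde H,s_x]]\|=O(1)$. Thus
$q_l=2Y_{ll}/N+O(N^{-2})$ uniformly in $l$, while $\varepsilon_l=O(N)$.
In the classical limit, the normalized trace of any polynomial in the
$s_a$ tends to its average over the unit sphere \cite{lieb}. Since the
series for $e^{-U/\tau}$ converges uniformly in $N$,
\begin{equation}
\Cov(\varepsilon,q)\to2\Cov_\tau(U,Y)
=2\tau^2\frac{d\langle Y\rangle_\tau}{d\tau},
\label{classical}
\end{equation}
where the averages are over the sphere with weight $e^{-U/\tau}$.

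At $\eta=0$ we have $\langle Y\rangle_\tau>0$. This follows by
symmetrizing in $s_y$ and $s_z$, since
$(s_z^2-s_y^2)(e^{-s_y^2/\tau}-e^{-s_z^2/\tau})\ge0$. As $\tau\to0$ the
weight concentrates at $s_x=\pm1$, and $\langle Y\rangle_\tau\to0$. So the
derivative in Eq.~(\ref{classical}) is positive at some $\tau$, which we
fix. By continuity it is positive for small $\eta_1>0$ as well. For large
$\eta$, put $y=\eta(1-s_z)$. The area element is uniform in $y$, and
$U=-\eta+y+O(y/\eta)$, $Y=\eta+2-y+O(y/\eta)$. Dominated convergence gives
$\Cov_\tau(U,Y)\to-\tau^2$, so Eq.~(\ref{classical}) is negative for large
$\eta_2$. Both signs persist for large $N$ and then for small $\gamma$,
and Eq.~(\ref{cov}) proves (III).

In conclusion, a homogeneous field reverses the thermal rectification of
every mirror-symmetric antiferromagnetic XXZ chain at least twice on each
unsaturated magnetization plateau. In ferromagnetic chains it can switch
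repeatedly between nearly perfect diodes of opposite direction, at any
fixed asymmetry of the contacts. Reversal also occurs in the model of
Ref.~\cite{zhang} for all sufficiently large sizes, at weak anisotropy and
small bias. These statements concern the rate equation (\ref{rates}) for
finite chains, and their thresholds are not claimed to be uniform in $N$.
The large ratios in (II) come with thermally activated fluxes and slow
relaxation. Whether they can be kept at a sizable flux, or at finite
coupling to the baths, remains to be studied.

\end{document}
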